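\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Sp}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Nb}{\mathcal N}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tw}{tw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\title{Heavy Double Bubbles and the Treewidth of Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lunel and de Mesmay showed that a knot lying on a surface with compression representativity $r$ carries a bubble tangle of order $2r/3$, so that its diagrams have treewidth at least $r/3$. We strengthen their obstruction by bounding from below the total weight of a double bubble, which is the quantity controlled by a bag of a tree decomposition. We prove that a double bubble with three small sides has weight at least $5r/3$, and at least $2r$ when the surface is a torus. The resulting lower bounds on treewidth are $5r/6-1$ and $r-1$. The second one is optimal up to an additive constant for every torus knot: the least treewidth of a diagram of $T_{p,q}$ differs from $\min(p,q)$ by at most one.
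\end{abstract}

\section{Introduction}

A \textbf{knot} is a polygonal simple closed curve in $\Sp^3$, considered up to isotopy, and a \textbf{link} is a disjoint union of knots. Algorithms usually receive a link as a \textbf{diagram}, a plane graph with crossing information. Several invariants that are hard to compute in general become tractable when this graph has small \textbf{treewidth}~\cite{MM}. One would therefore like to know the least treewidth $\tw(K)$ of a diagram of a given link $K$. Lower bounds are the difficult part, since they must hold for infinitely many diagrams.

The standard test case is the torus knot $T_{p,q}$. De Mesmay, Purcell, Schleimer and Sedgwick~\cite{MPSS} obtained $\tw(T_{p,q})\geq\frac14\min(p,q)-1$ from thin position. Lunel and de Mesmay~\cite{LM} raised this to $\frac13\min(p,q)$ by means of an obstruction called a \textbf{bubble tangle}. A bubble tangle of order $k$ selects a ``small side'' for each sphere meeting the knot fewer than $k$ times. Balls containing a trivial piece of the knot must be small, and the three balls of a \textbf{double bubble} (three disks with a common boundary) must not all be small. They proved that a knot or spatial graph embedded on a surface with \textbf{compression representativity} $r$ has a bubble tangle of order $2r/3$~\cite[Theorem~1.2]{LM}. Here $r$ is the least number of intersections of the graph with the boundary of a compression disk.

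\subparagraph*{Our results.} The \textbf{weight} of a sphere or of a double bubble is its number of intersections with the graph; precise definitions are in Section~\ref{S:prelim}. The heart of the theorem of Lunel and de Mesmay is that a double bubble with three small sides has weight at least $r$. Our first result multiplies this threshold by $5/3$, and doubles it on tori.

\begin{theorem}\label{T:main}
Let $G$ be a link or spatial graph embedded on a surface $\Sigma\subset\Sp^3$ with compression representativity $r\geq3$. Let $c=2$ if $\Sigma$ is a torus, knotted or not, and $c=5/3$ otherwise. For every sphere of weight less than $2r$, one can call one of the two balls that it bounds small, and the other one big, so that:
\begin{itemize}
\item all $G$-trivial balls are small;
\item every double bubble of weight less than $cr$ bounds an odd number of big balls.
\end{itemize}
\end{theorem}

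The weight of a double bubble is half the sum of the weights of its three spheres. Hence the small balls of weight less than $2cr/3$ form a bubble tangle, and the order $2r/3$ is multiplied by $c$. Theorem~\ref{T:main} says more than this, because it also covers double bubbles in which one sphere is much heavier than another. Such double bubbles arise from tree decompositions, and controlling them gains a further factor $3/2$ in the bound on treewidth.

\begin{theorem}\label{T:tw}
Let $K$ be a link embedded on a surface $\Sigma\subset\Sp^3$ with compression representativity $r$. Then $\tw(K)\geq\frac56r-1$. If $\Sigma$ is a torus, then $\tw(K)\geq r-1$.
\end{theorem}

The second bound is tight up to an additive constant for all torus knots and links.

\begin{corollary}\label{C:torus}
For all $p,q\geq2$, we have $\min(p,q)-1\leq\tw(T_{p,q})\leq\min(p,q)+1$.
\end{corollary}

We do not know whether $c=2$ is also valid in genus two and higher. The point at which our argument falls short of this is described in Section~\ref{S:examples}.

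\subparagraph*{Related work and proof techniques.} Compression representativity is due to Ozawa~\cite{Ozawa}. Blair and Ozawa~\cite{BO} proved that every linear sweep of a knot by spheres contains a sphere of weight at least $2r$. Our bound for tori is the counterpart of their theorem for double bubbles. The idea of playing a double bubble against an embedded surface comes from Pardon's work on distortion~\cite{Pardon}. It was refined in~\cite{LM}, whose bound has since been applied to hard diagrams of split links~\cite{LMS} and to knots in fractals~\cite{Espinosa}. Our Lemma~\ref{L:fin} is a version of the merging process of~\cite{LM}, run backwards and stopped early.

Our first step is to simplify the double bubble, without increasing its weight, until it cuts the surface into polygons with at least six sides. In arbitrary genus, we then compare the Euler characteristic of this decomposition with the rank of the intersection form. On a torus, all the polygons are hexagons, which lets us pass from graphs to torus knots. There we use Scott's inequality~\cite{Scott} for a representation of the knot group in which meridians differ from the identity by matrices of rank one. Cornwell~\cite{Cornwell} showed that torus knots have such representations in dimension $\min(p,q)$, and used them to bound the meridional rank. We write one down using companion matrices, as in Levelt's description of hypergeometric groups~\cite{BH}. Finally, we reach treewidth through cycles and theta subgraphs of the radial graph, following the approach of Robertson and Seymour to tangles on surfaces~\cite{RS}.

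\subparagraph*{Organization of this paper.} Section~\ref{S:prelim} contains the definitions. We simplify double bubbles in Section~\ref{S:reduce} and bound their weight in Section~\ref{S:heavy}. Theorems~\ref{T:main} and~\ref{T:tw} are deduced in Section~\ref{S:tw}, and Corollary~\ref{C:torus} in Section~\ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

\subparagraph*{Low-dimensional topology.} All objects are piecewise-linear. A \textbf{surface} is a closed surface embedded in $\Sp^3$, and is thus orientable. A surface on which a graph is embedded is assumed to be connected and of positive genus. The auxiliary surfaces in our proofs may be disconnected, and their genus is then the sum of the genera of their components.

A \textbf{curve} is a simple closed curve. The two \textbf{sides} of a curve $\gamma\subset\Sigma$ are the closures of the two components of $\Sp^3\smallsetminus\Sigma$ adjacent to it. The curve is \textbf{compressible} if it is non-contractible in $\Sigma$ and bounds a properly embedded disk in one of its sides. By Dehn's lemma, the latter condition holds as soon as $\gamma$ is contractible in that side. We call $\gamma$ \textbf{negligible} if it is contractible in both of its sides. In particular, curves that are contractible in $\Sigma$ are negligible.

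\begin{lem}\label{L:two}
Every negligible curve separates its component of $\Sigma$. If $S$ is a sphere transverse to $\Sigma$, then either all the curves of $S\cap\Sigma$ are negligible, or at least two of them are compressible.
\end{lem}

\begin{proof}
A negligible curve is null-homologous on both sides of its component of $\Sigma$, hence in that component by the Mayer--Vietoris sequence. So it separates.

Suppose that $\gamma\subset S\cap\Sigma$ bounds a disk of $S$ whose interior contains only negligible curves. Cut this disk along $\Sigma$. The piece adjacent to $\gamma$ lies in a side of $\gamma$, and its other boundary curves are contractible in that side. Hence so is $\gamma$. If $S$ contained exactly one non-negligible curve, this would apply to both of the disks that it bounds, a contradiction. If $S$ contains at least two, then two of them are innermost among the non-negligible curves, and these are compressible.
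\end{proof}

For $F\subset\Sigma$, let $H(F)$ be the image of $H_1(F;\Z/2)$ in $H_1(\Sigma;\Z/2)$. We use two standard facts about the intersection form.
\begin{itemize}
\item[(H1)] If $\Sigma$ is cut along disjoint separating curves into subsurfaces $F_1,\dots,F_m$, not necessarily connected, then $H_1(\Sigma;\Z/2)$ is the orthogonal direct sum of the $H(F_j)$, and $\dim H(F_j)$ is twice the genus of $F_j$.
\item[(H2)] If $F$ is a subcomplex of $\Sigma$, then $H(\Sigma\smallsetminus F)$ is the orthogonal complement of $H(F)$.
\end{itemize}

\subparagraph*{Graphs and diagrams.} As in~\cite{LM}, the vertices of a graph $G$ embedded on $\Sigma$ are thickened into disks of $\Sigma$, and we always regard $G$ as this subset of $\Sigma$. A link needs no vertices. The \textbf{weight} of a subset of $\Sp^3$ is the number of components of its intersection with $G$. The \textbf{compression representativity} of $G$ on $\Sigma$ is the least weight of a compressible curve. In Theorem~\ref{T:main}, spheres and double bubbles are taken transverse to $G$.

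A ball $B$ with boundary transverse to $G$ is \textbf{$G$-trivial} if it misses $G$, or if $B\smallsetminus G$ is homeomorphic to a round ball minus a diameter or a radius. For a link, this means that $B$ contains nothing or one unknotted arc. A \textbf{trivial tangle} in a ball is a possibly empty family of arcs that are parallel to the boundary along disjoint disks.

Following~\cite{MPSS}, we subdivide a diagram until it is a simple graph before taking its treewidth. The treewidth is then at least $2$, and larger values are unaffected.

\subparagraph*{Double bubbles.} A \textbf{double bubble} $\Theta$ is the union of three disks $D_1,D_2,D_3$, its \textbf{membranes}, with disjoint interiors and a common boundary, its \textbf{spine}. It cuts $\Sp^3$ into three balls. We call $B_i$ the one bounded by the two membranes other than $D_i$. Transversality to $G$ includes that the spine misses $G$. If $\Theta$ is transverse to $\Sigma$, then $\Gamma=\Theta\cap\Sigma$ consists of a trivalent graph with its vertices on the spine, and possibly some circles, which we count as edges. We write $N(\Gamma)$ for a thin regular neighborhood of $\Gamma$ in $\Sigma$. The \textbf{faces} are the components of the three sets $B_i\cap\Sigma$.

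\begin{defn}
A \textbf{configuration} consists of a surface $\Sigma$, a double bubble $\Theta$ transverse to it, and nonnegative weights $w$ on the edges of $\Gamma=\Theta\cap\Sigma$. Its \textbf{genus} is the genus of $N(\Gamma)$. We denote by $w_i$ the total weight of the edges in $D_i$, and set $L=w_1+w_2+w_3$.

A curve in $N(\Gamma)$ that follows a closed walk of $\Gamma$ is \textbf{carried} by $\Gamma$, and is given the weight of that walk. We denote by $\rho$ the least weight of a compressible curve carried by $\Gamma$, with $\rho=\infty$ if there is none.
\end{defn}

When the weights come from a graph $G\subset\Sigma$ of compression representativity $r$, the number $L$ is the weight of $\Theta$, and $\rho\geq r$.

\section{Reducing double bubbles}\label{S:reduce}

Consider a face $f$ that is a disk and meets the spine. Its edges alternate between two membranes, and we denote their number by $2d(f)$. We say that $f$ is a \textbf{star} if its vertices have the same cyclic order along $\partial f$ as along the spine. Since edges in one membrane do not cross, every such face with $d(f)\leq2$ is a star.

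A configuration is \textbf{reduced} if no component of $\Sigma$ is a sphere, all the faces are disks, and no face is a star. In that case $\Gamma$ has no circle components, and the genus $g$ of the configuration is that of $\Sigma$. Since $\Gamma$ is trivalent, Euler's formula gives, for $g\geq 1$,
\begin{equation}\label{E:euler}
\sum_f\bigl(d(f)-3\bigr)=-3\chi(\Sigma)\leq6g-6,
\end{equation}
where every term of the sum is nonnegative. The goal of this section is the following proposition.

\begin{proposition}\label{P:reduce}
For every configuration of genus $g\geq1$ with $L<2\rho$, there is a reduced configuration whose parameters satisfy $1\leq g'\leq g$, $L'\leq L$ and $\rho'\geq\rho$.
\end{proposition}

We first turn the faces into disks. Then we show that a star splits the double bubble into two simpler ones.

\begin{lem}\label{L:cap}
If $L<2\rho$, we can modify $\Sigma$ so that all the faces are disks and no component is a sphere. This preserves the genus of the configuration, does not decrease $\rho$, and changes $\Gamma$ only by deleting components.
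\end{lem}

\begin{proof}
Let $\Nb$ be a thin regular neighborhood of $\Theta$ with $\Nb\cap\Sigma=N(\Gamma)$. The curves of $\partial B_i\cap\Sigma$ have total weight at most $L<2\rho$, so they are negligible by Lemma~\ref{L:two}. Hence the boundary curves of $N(\Gamma)$ are negligible. Cap them off with disjoint disks in the three balls complementary to $\Nb$, and call the resulting surface $\widehat\Sigma$.

Let $\gamma\subset N(\Gamma)$ be compressible in $\widehat\Sigma$. It does not bound a disk in $\Sigma$, since it would then cut off a planar piece of $N(\Gamma)$ and bound a disk in $\widehat\Sigma$. Let $\widehat Z$ be a side of $\gamma$, with respect to $\widehat\Sigma$, in which $\gamma$ is contractible. Then $\widehat Z$ is obtained from the connected set $\widehat Z\cap\Nb$ by attaching caps and $3$-cells. This set lies in a side $Z$ of $\gamma$ with respect to $\Sigma$, and the boundaries of the caps are contractible in $Z$. So $\pi_1(\widehat Z\cap\Nb)\to\pi_1(Z)$ factors through $\pi_1(\widehat Z)$, and $\gamma$ is compressible in $\Sigma$.

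Finally, we delete the spherical components of $\widehat\Sigma$. This creates no compressible curve, because the pieces of a $3$-manifold cut along spheres are $\pi_1$-injective in it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:reduce}]
Among the configurations satisfying the required inequalities, take one with the fewest vertices, and drop the primes. By Lemma~\ref{L:cap}, we can assume that its faces are disks and that $\Sigma$ has no spherical component. Suppose that some face $f$, say in $B_1$, is a star.

Assume first that $f$ contains all the vertices. Then the ends of the edges in $D_1$ do not interleave along $\partial f$. So the union of $f$ with these edges has a planar neighborhood, and $\Sigma$ is a sphere, a contradiction.

Thus some vertex lies outside $f$. Push $f$ slightly towards the part of $B_1$ containing this vertex. We obtain a disk $E$ disjoint from $\Sigma$, which cuts $B_1$ into two balls, both containing vertices of $\Gamma$. The curve $\partial E$ divides the spine into $2d(f)$ intervals. As $f$ is a star, the arcs of $\partial E$ in $D_2$ cut off disjoint disks over every other interval, and leave a central disk $R_2$. The arcs in $D_3$ cut off disks over the remaining intervals, and leave a central disk $R_3$. Therefore one of the two balls, say $P$, satisfies $P\cap B_3=R_2$, and the other one, $P'$, satisfies $P'\cap B_2=R_3$. It follows that $P\cup B_3$ and $P'\cup B_2$ are balls, with a common boundary $S$, and that
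\[
\Theta'=\partial P\cup\partial B_3\qquad\text{and}\qquad\Theta''=\partial P'\cup\partial B_2
\]
are double bubbles, with spines $\partial R_2$ and $\partial R_3$.

Both lie in $\Theta\cup E$, so they meet $\Sigma$ in subgraphs $\Gamma'$ and $\Gamma''$ of $\Gamma$. With the inherited weights, $L$ does not increase and $\rho$ does not decrease. The trivalent vertices of $\Gamma'$ are the vertices of $\Gamma$ in $P$, and those of $\Gamma''$ are the ones in $P'$. So both new configurations have fewer vertices.

The curves of $S\cap\Sigma$ have total weight at most $L<2\rho$, so they are separating by Lemma~\ref{L:two}. By (H1), one of the two balls bounded by $S$, say $P\cup B_3$, meets $\Sigma$ in a subsurface of positive genus. This subsurface is a union of disks whose boundaries lie in $\Gamma'$. Hence $N(\Gamma')$ has positive genus, which contradicts minimality.
\end{proof}

\section{From compression representativity to heavy double bubbles}\label{S:heavy}

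In this section we prove the inequality on which all of our results rest.

\begin{proposition}\label{P:heavy}
Every configuration of positive genus satisfies $L\geq\frac53\rho$. Every configuration of genus one satisfies $L\geq2\rho$.
\end{proposition}

By Proposition~\ref{P:reduce}, a counterexample to either statement yields a reduced one. \textit{In the rest of this section, the configuration is reduced and has genus $g\geq1$.}

\subparagraph*{Arbitrary genus.} A \textbf{cut} of $D_i$ is a properly embedded arc $\alpha_i\subset D_i$ disjoint from $\Gamma$. It divides the edges in $D_i$ into two sets, possibly empty, which we call its \textbf{parts}. For a set $A$ of edges in $D_i$, let $F(A)$ be the union of $A$ and of all the faces in $B_i$, and let $h(A)=\dim H(F(A))$. Adding one edge to $A$ increases $h(A)$ by at most one.

The idea is that $h$ vanishes on light parts, whereas~\eqref{E:euler} prevents it from vanishing on both parts of a cut in each of the three membranes.

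\begin{lem}\label{L:fin}
If $A$ is a part of a cut of $D_i$ and $L-w_i+2w(A)<2\rho$, then $h(A)=0$.
\end{lem}

\begin{proof}
Each edge $e\in A$ cuts off from $D_i$ a disk $\Delta_e$ that misses the cut. These disks are nested or disjoint. List the edges of $A$ as $e_1,\dots,e_m$ so that inner disks come first, and let $A_k=\{e_1,\dots,e_k\}$. The set $B_i\cup\Delta_{e_1}\cup\dots\cup\Delta_{e_k}$ collapses onto $B_i$ and meets $\Sigma$ in $F(A_k)$. So it has a regular neighborhood $U$ which is a ball, and $U\cap\Sigma$ is a regular neighborhood of $F(A_k)$.

The curves of $\partial U\cap\Sigma$ are carried by $\Gamma$. Together they run once along each edge in $\partial B_i$ and twice along each edge of $A_k$. Their total weight is thus less than $2\rho$, and they are separating by Lemma~\ref{L:two}. By (H1), $h(A_k)$ is even for every $k$. It starts at $0$ and increases by at most one at each step, so it is always $0$.
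\end{proof}

Fix a cut $\alpha_i$ in each membrane, with six distinct endpoints. For a face $f$ not in $B_i$, let $t_i(f)$ be the number of edges of $f$ whose ends are separated on the spine by $\partial\alpha_i$. This number is even. It is at most $d(f)$, since the edges in $D_i$ do not count. We set $s_i(f)=\max(t_i(f)/2-1,0)$.

\begin{lem}\label{L:rank}
If $A$ and $A'$ are the parts of $\alpha_i$, then $\;2g-h(A)-h(A')\leq\sum_{f\not\subset B_i}s_i(f)$.
\end{lem}

\begin{proof}
The set $\Sigma\smallsetminus F(A')$ deformation retracts onto a dual graph $A^*$, with a vertex in each face not in $B_i$ and an edge across each edge of $A$. By (H2), $H(A^*)$ has codimension $h(A')$. Similarly $H(A'^*)$ has codimension $h(A)$. So the intersection pairing between the mod $2$ cycles $z$ of $A^*$ and $z'$ of $A'^*$ has rank at least $2g-h(A)-h(A')$.

This pairing is a sum of bilinear contributions, one for each face $f$ not in $B_i$. If $t_i(f)=0$, only one of the two dual graphs has edges in $f$, and the contribution is zero. Otherwise, the edges of $f$ in $D_i$ form $t_i(f)/2$ runs of edges of $A$, which alternate with runs of edges of $A'$. Merge the dual edges of each run close to $\partial f$. The contribution of $f$ then depends on $z$ only through the parities of its numbers of edges in the runs of $A$. These parities add up to zero, so the contribution has rank at most $t_i(f)/2-1$.
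\end{proof}

\begin{lem}\label{L:face}
If a face $f$ has its edges in $D_j$ and $D_k$, then $s_j(f)+s_k(f)\leq d(f)-3$.
\end{lem}

\begin{proof}
Write $d=d(f)\geq3$. If one of the two terms is zero, the other one is at most $\lfloor d/2\rfloor-1\leq d-3$. Otherwise we need $t_j(f)+t_k(f)\leq2d-2$. By parity, it is enough to exclude $t_j(f)=t_k(f)=d$.

Assume these equalities, and label each vertex of $f$ by its side of $\partial\alpha_j$ and its side of $\partial\alpha_k$ on the spine. The edges of $f$ in $D_k$ change the first label only, and those in $D_j$ change the second label only. So all four pairs of labels occur. Hence $\partial\alpha_j$ and $\partial\alpha_k$ interleave and divide the spine into four intervals, which $\partial f$ visits cyclically. In particular, $\partial f$ crosses each interval $d/2$ times, always in the same direction. But $\partial f$ is a simple closed curve in the open annulus $(D_j\cup D_k)\smallsetminus(\alpha_j\cup\alpha_k)$, and each interval joins the two ends of this annulus. Therefore $d/2\leq1$, a contradiction.
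\end{proof}

\begin{proof}[Proof of the first statement of Proposition~\ref{P:heavy}]
Suppose that $2\rho>6L/5$. The set of all the edges in $D_i$ is a part of a cut, and $h$ takes the value $2g$ on it. So Lemma~\ref{L:fin} gives $L+w_i\geq2\rho$. Thus all three $w_i$ exceed $L/5$, and each of them is less than $3L/5$. Applying Lemma~\ref{L:fin} again, we get $h(A)=0$ for every part $A$ of a cut of $D_i$ with $w(A)\leq2w_i/3$.

We claim that each $D_i$ has a cut whose parts satisfy $h(A)+h(A')\leq1$. Suppose that some edge $e$ has weight at most $w_i/2$ on each of its two sides, not counting $e$ itself. Then $h$ vanishes on both sides, and a cut parallel to $e$ will do. Otherwise, let each edge point to its side of weight more than $w_i/2$. The components of $D_i\smallsetminus\Gamma$ are arranged in a tree, so there is one of them, $R$, to which all its boundary edges point. Each boundary edge of $R$ forms, with the edges behind it, a block of weight less than $w_i/2$. Some consecutive blocks around $R$ have total weight in $[w_i/3,2w_i/3]$: take one block of weight at least $w_i/3$ if there is one, and otherwise add blocks until this weight is reached. A cut in $R$ separating these blocks from the others proves the claim.

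Summing Lemma~\ref{L:rank} over these three cuts, and using Lemma~\ref{L:face} and~\eqref{E:euler}, we obtain
\[
3(2g-1)\leq\sum_f\bigl(d(f)-3\bigr)\leq6g-6,
\]
which is absurd.
\end{proof}

\subparagraph*{Knots on a torus.} For genus one, we start with a statement on knots. A torus in $\Sp^3$ bounds a solid torus, whose meridian we call $\mu$. If the core is unknotted, the other side is a solid torus too, and we call its meridian $\lambda$. These curves are compressible. A dot denotes the algebraic intersection number on the torus.

\begin{lem}\label{L:knot}
Let $K$ be a non-contractible curve on a torus in $\Sp^3$, and let $\Theta$ be a double bubble that cuts $K$ into three trivial tangles. Then $|K\cap\Theta|\geq2\min(|K\cdot\mu|,|K\cdot\lambda|)$ if the torus is unknotted, and $|K\cap\Theta|\geq2|K\cdot\mu|$ if it is knotted.
\end{lem}

For a group $\Pi$ acting linearly on a finite-dimensional space $V$, let $V^\Pi$ be its fixed subspace, and let $[\Pi,V]$ be the sum of the spaces $(x-1)V$ for $x\in\Pi$. Both can be computed from any generating set. \textbf{Scott's inequality}~\cite{Scott} states that if $x_1,\dots,x_m$ generate $\Pi$ and $x_1\cdots x_m=1$, then
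\begin{equation}\label{E:scott}
\sum_j\rk(x_j-1)\geq\dim[\Pi,V]+\codim V^\Pi .
\end{equation}
Indeed, the map $v\mapsto((x_j-1)v)_j$ from $V$ to $\bigoplus_j(x_j-1)V$ has kernel $V^\Pi$. The map $(v_j)_j\mapsto\sum_jx_1\cdots x_{j-1}v_j$ back to $V$ has image $[\Pi,V]$, and the composition of the two is zero.

\begin{proof}[Proof of Lemma~\ref{L:knot}]
Let $k_i=|K\cap D_i|$ and $k=k_1+k_2+k_3$.

Assume first that the torus is unknotted. Up to symmetry, $K=T_{p,q}$ with $0\leq p\leq q$ coprime, and we must show that $k\geq2p$. As $K$ is not contained in one of the balls, $k\geq2$. So we can assume that $2\leq p<q$. The group of $K$ is $\langle x,y\mid x^p=y^q\rangle$, and $x^uy^{-v}$ is a meridian when $qu-pv=1$ (see for example~\cite[Section~5.1]{Cornwell}). Let $\zeta$ be a primitive $q$-th root of unity, and let $M$ and $M'$ be the companion matrices of $z^p-1$ and $\prod_{j=1}^p(z-\zeta^j)$. Then $M^p=M'^q=1$, so
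\[
x\mapsto M^q,\qquad y\mapsto M'^{-p}
\]
defines a representation on $V=\mathbb C^p$. Call its image $\Pi$. The meridian is sent to $MM'^{-1}$. Since $M$ and $M'$ differ in one column, every meridian $m$ satisfies $\rk(m-1)\leq1$. Moreover, $1$ is not an eigenvalue of $M'^{-p}$, so $[\Pi,V]=V$ and $V^\Pi=0$.

Place the base point on the spine. Let $\sigma\in\Pi$ be the image of the spine, let $\ell=\rk(\sigma-1)$, and let $\Pi_i$ be the image of $\pi_1(D_i\smallsetminus K)$. The group $\Pi_i$ is generated by $k_i$ meridians, suitably oriented, whose product is $\sigma$. Applying~\eqref{E:scott} to them and $\sigma^{-1}$ gives
\[
k_i+\ell\geq\dim[\Pi_i,V]+\codim V^{\Pi_i}.
\]
The fundamental group of the complement of a trivial tangle is generated by loops in the boundary sphere. By van Kampen's theorem, $\Pi_1,\Pi_2,\Pi_3$ therefore generate $\Pi$. So the three spaces $[\Pi_i,V]$ span $V$, and they all contain $(\sigma-1)V$. Likewise the three spaces $V^{\Pi_i}$ have zero intersection, and they all lie in $\ker(\sigma-1)$. Hence
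\[
p\leq\sum_i\dim[\Pi_i,V]-2\ell\qquad\text{and}\qquad p\leq\sum_i\codim V^{\Pi_i}-2\ell .
\]
Adding these, we get $2p\leq k+3\ell-4\ell\leq k$.

Now assume that the torus is knotted, and let $p=|K\cdot\mu|$. By a theorem of Schubert~\cite{Schubert}, a knot in a knotted solid torus that meets every meridian disk at least $p$ times has bridge number at least $p$ times that of the core. So $K$ has bridge number at least $2p$. We show that it is at most $k$, by a tubing argument similar to the one in~\cite{MPSS}. Remove from the interior of $D_1$ a small open disk missing $K$, and let $U$ be a thin regular neighborhood of the union of $B_1$ and the remaining annulus. The complement of $U$ consists of $B_2$ and $B_3$, slightly shrunk and joined by a tube, so it contains a trivial tangle. The ball $U$ contains the arcs in $B_1$ and $k_1$ short arcs crossing the annulus. Foliate the annulus by radial segments. The disks that trivialize the arcs in $B_1$ extend along thickened segments, and each short arc can be pushed to the hole along a thickened segment. In general position these segments are distinct, so $U$ contains a trivial tangle as well. Thus $\partial U$ is a bridge sphere meeting $K$ in $k+k_1\leq2k$ points.
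\end{proof}

\subparagraph*{Graphs on a torus.} We pass from knots to arbitrary weights by using that a reduced configuration of genus one is flat.

\begin{proof}[Proof of the second statement of Proposition~\ref{P:heavy}]
The surface $\Sigma$ is a torus, and by~\eqref{E:euler} all the faces are hexagons. Let $n$ be their number. The triangulation dual to $\Gamma$ is $6$-regular. Making its triangles equilateral, we see that it is a quotient of the triangular lattice by translations. Orient the three directions of the lattice at angles $2\pi/3$ from each other, and let $\delta_j$ be the sum of the $n$ edges of direction $j$. Each $\delta_j$ is a cycle. The sum $\delta_1+\delta_2+\delta_3$ bounds the upward triangles, and $\delta_i\cdot\delta_j=\pm n$ for $i\neq j$. Let $E_j$ be the set of edges of $\Gamma$ crossing $\delta_j$, each oriented out of its upward triangle, and let $W_j=w(E_j)$. Thus $W_1+W_2+W_3=L$.

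We first show that every compressible curve $\gamma$ satisfies
\begin{equation}\label{E:flow}
\rho\leq\frac1n\sum_jW_j\,|\gamma\cdot\delta_j| .
\end{equation}
Give the edges of $E_j$ the coefficient $(\gamma\cdot\delta_j)/n$. These three coefficients add up to zero, so we obtain a real cycle $z$ of $\Gamma$. With the appropriate orientation of $\Sigma$, it has the same intersection numbers with the $\delta_j$ as $\gamma$, so it is homologous to $\gamma$. Write $z=z_0+\partial\varphi$, where $z_0$ is an integral cycle and $\varphi$ is a real function on the faces. For $\tau$ uniform in $[0,1)$, let $z'=z_0+\partial\lfloor\varphi+\tau\rfloor$. Each coefficient $z'(e)$ is the floor or the ceiling of $z(e)$, and has mean $z(e)$. So $|z'(e)|$ has mean $|z(e)|$, and for some $\tau$ the sum $\sum_ew(e)|z'(e)|$ is at most the right-hand side of~\eqref{E:flow}. Represent this $z'$ by disjoint oriented curves that run $|z'(e)|$ times along each edge $e$. Disjoint non-contractible curves on a torus are parallel, so one of these curves is isotopic to $\gamma$. This proves~\eqref{E:flow}.

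Next, let $a,b$ be integers and $i\neq j$. Take parallel copies of $\delta_i$ and $\delta_j$, smooth their crossings inside the faces, and delete the contractible components. This represents $a\delta_i+b\delta_j$ by disjoint parallel curves that cross $\Gamma$ at most $(|a|+|b|)n$ times in total. The double bubble cuts each of these curves into trivial tangles, since the arcs in one ball lie on disjoint properly embedded disks. So Lemma~\ref{L:knot} applies to each curve.

If $\Sigma$ is knotted, we get $|\mu\cdot\delta_j|\leq n/2$ for all $j$, and~\eqref{E:flow} yields $\rho\leq L/2$. If $\Sigma$ is unknotted, write $p_j=\mu\cdot\delta_j$ and $q_j=\lambda\cdot\delta_j$. Then
\begin{equation}\label{E:min}
\min\bigl(|ap_i+bp_j|,\,|aq_i+bq_j|\bigr)\leq(|a|+|b|)\,n/2 .
\end{equation}
Suppose that $\rho>L/2$. By~\eqref{E:flow}, the convex hull of the three points $(|p_j|,|q_j|)$ contains a point with both coordinates larger than $n/2$. Moving in the direction $(1,1)$, we find such a point on a side of this triangle. So there are $i\neq j$ and integers $a,b\geq0$ with
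\begin{equation}\label{E:both}
a|p_i|+b|p_j|>(a+b)\,n/2\qquad\text{and}\qquad a|q_i|+b|q_j|>(a+b)\,n/2 .
\end{equation}
If $p_ip_jq_iq_j\geq0$, this contradicts~\eqref{E:min} for $(a,b)$ or for $(a,-b)$. Otherwise the four integers are nonzero, and
\[
n=|\delta_i\cdot\delta_j|=|p_iq_j-p_jq_i|=|p_i||q_j|+|p_j||q_i| .
\]
By the first inequality in~\eqref{E:both}, we can assume that $|p_i|>n/2$. Then $|q_j|=1\leq n/2$ and $|q_i|<n/2$, which contradicts the second one.
\end{proof}

\section{Small sides and treewidth}\label{S:tw}

Let $G$, $\Sigma$, $r$ and $c$ be as in Theorem~\ref{T:main}. In genus at least two, a sphere of weight less than $2r$ may have handles of $\Sigma$ on both sides. We break such ties with the intersection form.

Fix $\xi,\eta\in H_1(\Sigma;\Z/2)$ with $\xi\cdot\eta=1$. For a subsurface $F$ whose boundary curves are all separating, let $\omega(F)\in\Z/2$ be the intersection number of the orthogonal projections of $\xi$ and $\eta$ onto $H(F)$. By (H1), these projections exist, $\omega(F)=0$ when $F$ is planar, and the values of $\omega$ add up to $1$ whenever $\Sigma$ is cut along separating curves.

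Let $B$ be a ball whose boundary has weight less than $2r$ and is transverse to $\Sigma$. By Lemma~\ref{L:two}, the curves of $\partial B\cap\Sigma$ are separating, and we set $\omega(B)=\omega(B\cap\Sigma)$. \textit{This value depends on $B$ and $\Sigma$, and not on the position of $G$ in $\Sigma$.}

The space $H(B\cap\Sigma)$ is constant during a generic isotopy in which the weight of $\partial B$ stays below $2r$. Indeed, at each tangency with $\Sigma$, the subsurface $B\cap\Sigma$ gains or loses a disk or a band. So $H(B\cap\Sigma)$ grows or shrinks by at most one dimension, while its dimension is always even. In particular, if $\partial B$ is transverse to $G$ but not to $\Sigma$, we can define $\omega(B)$ by any small perturbation.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Call $B$ small if $\omega(B)=0$. Exactly one of two complementary balls is small. By~\cite[Lemma~4.4]{LM}, if $r\geq3$ and $B$ is $G$-trivial, then every loop in $B\cap\Sigma$ is contractible in $\Sigma$. So $G$-trivial balls are small.

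Let $\Theta$ be a double bubble of weight less than $cr$, which we perturb to be transverse to $\Sigma$. Its three spheres have weight less than $2r$. Hence the boundary curves of $N(\Gamma)$ are separating. They cut $\Sigma$ into $N(\Gamma)$ and three subsurfaces isotopic to the $B_i\cap\Sigma$. Since $L<cr\leq c\rho$, Proposition~\ref{P:heavy} shows that $N(\Gamma)$ is planar. Therefore $\omega(B_1)+\omega(B_2)+\omega(B_3)=1$.
\end{proof}

To bound treewidth, we turn $\omega$ into an additive function on sets of edges of a diagram.

\begin{proof}[Proof of Theorem~\ref{T:tw}]
Let $\D$ be a diagram of $K$ of treewidth $t\geq2$, and suppose that $2(t+1)<cr$. In particular $r\geq3$. View $\Sp^3$ as the suspension of the sphere containing $\D$, with $K$ projecting onto $\D$. If $\D$ is disconnected, we join its components in a tree-like way by pairs of parallel edges that carry no strand. This does not change the treewidth. Now $\D$ is connected and has no loops. It has no bridges either, as its degrees are even.

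The \textbf{radial graph} $\Rad$ has the vertices of $\D$, one more vertex in each face of $\D$, and an edge from that vertex to each corner of the face. Its faces are closed quadrilateral disks $Q_e$, one around each edge $e$ of $\D$. We isotope $\Sigma$, keeping $K$ fixed, so that it is transverse to the suspension of $\Rad$. Call a subgraph of $\Rad$ \textbf{light} if it contains at most $t+1$ vertices of $\D$. Its suspension then meets $K$ in at most $2(t+1)$ points.

The suspension of a cycle is a sphere, and that of a theta subgraph is a double bubble. At each point where $K$ meets one of these, $K$ passes through a point of degree two or three of its trace on $\Sigma$. A small isotopy of $K$ in $\Sigma$ replaces this point by at most one transverse intersection, away from the spine. Such an isotopy changes neither $r$ nor $\omega$. So Theorem~\ref{T:main} applies, with the same $\omega$, to every light cycle and every light theta subgraph.

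Fix a point $\infty$ in a face of $\Rad$. For a light cycle $C$, let $\omega(C)$ be the value of $\omega$ on the suspension of the disk that is bounded by $C$ and misses $\infty$. Then the values of $\omega$ on the three cycles of a light theta subgraph add up to $0$.

It follows that $\omega$ extends linearly to the mod $2$ cycle space of any light subgraph. To see this, it suffices to treat one $2$-connected block, whose faces not containing $\infty$ give a basis of its cycle space. If a cycle $C$ encloses several of these faces, then some path inside $C$ forms a theta subgraph with it. By induction, $\omega(C)$ is the sum of the values on the boundaries of the enclosed faces, as required.

For a set $X$ of edges of $\D$, let $\partial X$ be the mod $2$ sum of the cycles $\partial Q_e$ for $e\in X$. A vertex of $\D$ lies on $\partial X$ only if it is incident both to an edge in $X$ and to an edge outside $X$. When $\partial X$ is light, set
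\[
\Omega(X)=\omega(\partial X)+\varepsilon(X),
\]
where $\varepsilon(X)=1$ if $\infty\in Q_e$ for some $e\in X$, and $\varepsilon(X)=0$ otherwise. The value $\omega(\partial X)$ is the same in every light subgraph containing $\partial X$, because $\partial X$ is an edge-disjoint union of cycles. This function has three properties.
\begin{itemize}
\item If $X$ and $X'$ are disjoint and $\partial X\cup\partial X'$ is light, then $\Omega(X\cup X')=\Omega(X)+\Omega(X')$.
\item We have $\Omega(\{e\})=0$. Indeed, this is the value of $\omega$ on the suspension of $Q_e$. Once the strands that only touch this ball are pushed off it within $\Sigma$, it contains one unknotted arc or nothing.
\item The set of all the edges of $\D$ has $\Omega=1$.
\end{itemize}

Take a tree decomposition of $\D$ of width $t$. By duplicating bags, we can assume that the tree is rooted, that each node has at most two children, and that each edge of $\D$ is assigned to its own leaf, whose bag contains both of its ends. For a node $\nu$, let $X_\nu$ be the set of edges assigned to the leaves of the subtree at $\nu$. The vertices of $\D$ on $\partial X_\nu$ belong to the bag of $\nu$ and to that of its parent. So the first two properties give $\Omega(X_\nu)=0$ for every $\nu$, by induction from the leaves. At the root, this contradicts the third property. Hence $t\geq cr/2-1$.
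\end{proof}

\section{Examples}\label{S:examples}

We now check that the usual diagram of a torus link almost attains our lower bound.

\begin{proof}[Proof of Corollary~\ref{C:torus}]
Assume that $p\leq q$. The compressible curves of an unknotted torus are isotopic to $\mu$ or $\lambda$, so $T_{p,q}$ has compression representativity $p$ on it. The lower bound follows from Theorem~\ref{T:tw}.

For the upper bound, draw $T_{p,q}$ as the closure of the $p$-strand braid $((\sigma_1\sigma_3\cdots)(\sigma_2\sigma_4\cdots))^q$, which is conjugate to $(\sigma_1\sigma_2\cdots\sigma_{p-1})^q$. List the crossings layer by layer, reading the layers of odd generators from left to right and the other layers from right to left. Consider an initial segment of this list. A crossing of the segment with a neighbor outside it is the first or the last crossing of the segment at one of the $p$ positions of the braid. There are at most $\lceil p/2\rceil$ crossings of the first kind. By the choice of the order, all but at most two crossings of the second kind are last at both of their positions, so there are at most $\lfloor p/2\rfloor+1$ of them. Together with the next crossing in the list, these form a bag of size at most $p+2$, and these bags give a path decomposition of width at most $p+1$.
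\end{proof}

Theorem~\ref{T:tw} also applies to the $(p,q)$-cable of a nontrivial knot, where $p$ is the winding number. Such a cable has compression representativity $p$ on a knotted torus, and so its treewidth is at least $p-1$.

The constant $2$ in Proposition~\ref{P:heavy} cannot be increased. The knot $T_{3,4}$ has $r=3$ and is the pretzel knot $P(-2,3,3)$, so a double bubble of weight $6$ cuts it into three rational tangles. Each of the three balls can be shrunk off the torus through spheres of weight at most $4<2r$. By Section~\ref{S:tw}, $H(B_i\cap\Sigma)=0$ for each $i$, and thus $N(\Gamma)$ has genus one.

We leave open whether $L\geq2\rho$ holds in every genus, which would give $\tw(K)\geq r-1$ for all links. Proposition~\ref{P:reduce} is valid in the whole range $L<2\rho$. Lemmas~\ref{L:fin}, \ref{L:rank} and~\ref{L:face} then give a contradiction whenever each membrane of the reduced configuration has a cut that halves its weight. The loss comes from membranes in which the weight lies in three comparable branches, since no cut halves those.

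\begin{thebibliography}{99}

\bibitem{BH} F.~Beukers and G.~Heckman. Monodromy for the hypergeometric function ${}_nF_{n-1}$. \emph{Invent. Math.} 95 (1989), 325--354.

\bibitem{BO} R.~Blair and M.~Ozawa. Height, trunk and representativity of knots. \emph{J. Math. Soc. Japan} 71 (2019). arXiv:1709.07123.

\bibitem{Cornwell} C.~Cornwell. Knot contact homology and representations of knot groups. \emph{J. Topol.} 7 (2014). arXiv:1303.4943.

\bibitem{Espinosa} M.~Espinosa. Knots and the Sierpinski tetrahedron. arXiv:2609.24545, 2026.

\bibitem{LM} C.~Lunel and A.~de Mesmay. A structural approach to tree decompositions of knots and spatial graphs. In \emph{39th International Symposium on Computational Geometry}, 2023. Numbering refers to arXiv:2303.07982.

\bibitem{LMS} C.~Lunel, A.~de Mesmay and J.~Spreer. Hard diagrams of split links. arXiv:2412.03372, 2024.

\bibitem{MM} J.~A. Makowsky and J.~P. Mari\~no. The parametrized complexity of knot polynomials. \emph{J. Comput. System Sci.} 67 (2003), 742--756.

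\bibitem{MPSS} A.~de Mesmay, J.~Purcell, S.~Schleimer and E.~Sedgwick. On the tree-width of knot diagrams. \emph{J. Comput. Geom.} 10 (2019), 164--180.

\bibitem{Ozawa} M.~Ozawa. Bridge position and the representativity of spatial graphs. \emph{Topology Appl.} 159 (2012). arXiv:0909.1162.

\bibitem{Pardon} J.~Pardon. On the distortion of knots on embedded surfaces. \emph{Ann. of Math.} 174 (2011), 637--646.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. XI. Circuits on a surface. \emph{J. Combin. Theory Ser. B} 60 (1994), 72--106.

\bibitem{Schubert} H.~Schubert. \"Uber eine numerische Knoteninvariante. \emph{Math. Z.} 61 (1954), 245--288.

\bibitem{Scott} L.~L. Scott. Matrices and cohomology. \emph{Ann. of Math.} 105 (1977), 473--492.

\end{thebibliography}

\end{document}
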